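\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\D}{\mathrm{D}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title[Exact mass thresholds and solutions of arbitrary mass]{Exact mass thresholds and normalised solutions of arbitrary mass for elliptic equations with Hardy-type potentials}
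\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35J35, 35J75, 35J91, 35R11}
\keywords{Normalised solutions, fractional and polyharmonic operators, Hardy-type potentials, mass thresholds, Clark's theorem}

\begin{document}

\begin{abstract}
For $s>0$ we study the problem
\[
(-\Delta)^s u+\frac{\mu}{|y|^{2s}}u+\lambda u=f(u),\qquad \int_{\R^N}u^2\dx=\rho,
\]
where $x=(y,z)\in\R^K\times\R^{N-K}$. Bieganowski and Schino obtained minimisers of the energy for masses below a bound that depends on the growth of $f$ at infinity. We prove that the masses carrying a nontrivial minimiser form an interval, and we identify both endpoints through optimal constants in an inequality of Gagliardo--Nirenberg type. No mass-critical growth condition is imposed, and the optimal Hardy constant is allowed. We then remove the upper bound on the mass: if $f$ is odd and mass-subcritical at the origin and $N\ne K+1$, there are infinitely many solutions for every $\rho>0$, even when $f$ has Sobolev-critical growth. We also find the optimal threshold for the local minimisers considered by those authors.
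\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

We look for pairs $(\lambda,u)$ that solve
\begin{equation}\label{eq:main}
(-\Delta)^s u+\frac{\mu}{|y|^{2s}}u+\lambda u=f(u),\qquad x=(y,z)\in\R^K\times\R^{N-K},
\end{equation}
and have a prescribed mass
\begin{equation}\label{eq:mass}
\int_{\R^N}u^2\dx=\rho>0.
\end{equation}
They describe standing waves of Schr\"odinger equations of order $2s>0$ and, when $K=2$ and $s=\mu=1$, cylindrically symmetric solutions of curl-curl equations. Our starting point is the paper \cite{BS} by Bieganowski and Schino, where these models are discussed.

Let $H_{K,s}\coloneqq\bigl(2^s\Gamma(\frac{K+2s}{4})/\Gamma(\frac{K-2s}{4})\bigr)^2$ if $K>2s$, and $H_{K,s}\coloneqq0$ otherwise. We assume $\mu\ge-H_{K,s}$ and call $\mu$ \emph{critical} if $\mu=-H_{K,s}<0$. With $\D^s\coloneqq(-\Delta)^{s/2}$, put
\[
[u]^2\coloneqq\int_{\R^N}|\D^su|^2+\mu\frac{u^2}{|y|^{2s}}\dx,\qquad\|u\|^2\coloneqq[u]^2+|u|_2^2,
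\]
and let $\langle\cdot,\cdot\rangle$ be the bilinear form of $[\cdot]^2$. If $\mu$ is not critical, $X^\mu$ is the space of $u\in H^s(\R^N)$ with $[u]<+\infty$. If $\mu$ is critical, $X^\mu$ is the form domain of the Friedrichs extension of $(-\Delta)^s+\mu|y|^{-2s}$ from $\cC_c^\infty(\{y\ne0\})$. In both cases $(X^\mu,\|\cdot\|)$ is a Hilbert space contained in $L^2(\R^N)$. We treat the two settings of \cite{BS} together. Each consists of a space $X$ and a group of translations $Z$:
\begin{itemize}
\item[(I)] $N\ge K\ge2$, $X$ is the space of functions in $X^\mu$ invariant under $\cG\coloneqq\cO(K)\times\{I_{N-K}\}$, and $Z=\{0\}\times\R^{N-K}$;
\item[(II)] $N=K\ge1$, $\mu=0$, $X=H^s(\R^N)$, and $Z=\R^N$.
\end{itemize}
We write
\[
\kappa\coloneqq\frac{2s}{N},\qquad p\coloneqq2+2\kappa,
\]
so that $p$ is the mass-critical exponent. As usual, $2^*=2N/(N-2s)$ if $N>2s$ and $2^*=+\infty$ otherwise. The optimal constant in $|u|_p^p\le C_\#[u]^2|u|_2^{2\kappa}$, $u\in X$, is denoted by $C_\#$.

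Throughout, $f\in\cC(\R;\R)$ and $F(t)\coloneqq\int_0^tf(r)\,\mathrm{d}r$. We shall use the following conditions.
\begin{itemize}
\item[(f0)] $\limsup_{t\to0}F(t)/t^2\le0$.
\item[(f1)] $\mu$ is not critical, and
\begin{itemize}
\item if $N<2s$, then $|f(t)|\lesssim|t|$ on $[-1,1]$;
\item if $N=2s$, then $|f(t)|\lesssim|t|e^{\alpha t^2}$ on $\R$ for some $\alpha>0$;
\item if $N>2s$, then $|f(t)|\lesssim|t|+|t|^{2^*-1}$ on $\R$.
\end{itemize}
\item[(f1$'$)] Either $N<2s$, or there is $q\in(p,2^*)$ such that $F_+(t)\lesssim1+|t|^q$ and $|f(t)|\lesssim1+|t|^q+F_-(t)$ on $\R$.
\end{itemize}
Under (f1), or under (f0) and (f1$'$), the energy
\[
J(u)\coloneqq\tfrac12[u]^2-\Phi(u),\qquad\Phi(u)\coloneqq\int_{\R^N}F(u)\dx,
\]
is well defined with values in $(-\infty,+\infty]$. Under (f1) it is of class $\cC^1$. We say that $(\lambda,u)$ solves \eqref{eq:main} if $f(u)\in L^1_{\rm loc}$ and $\langle u,\varphi\rangle+\lambda\int u\varphi=\int f(u)\varphi$ for all bounded, compactly supported $\varphi\in X^\mu$. Under (f1), the solutions we find satisfy this for all $\varphi\in X^\mu$.

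Let $\cD(\rho)\coloneqq\{u\in X:|u|_2^2\le\rho\}$, $\cS(\rho)\coloneqq\{u\in X:|u|_2^2=\rho\}$, $m(\rho)\coloneqq\inf_{\cD(\rho)}J\le0$, and
\[
\rho_*\coloneqq\inf\{\rho>0:m(\rho)<0\},\qquad\rho^*\coloneqq\sup\{\rho>0:m(\rho)>-\infty\},
\]
both taken in $[0,+\infty]$. Finally, set
\[
\underline\eta_0\coloneqq\liminf_{t\to0}\frac{F_+(t)}{|t|^p},\quad
\overline\eta_0\coloneqq\limsup_{t\to0}\frac{F_+(t)}{|t|^p},\quad
\overline\eta_\infty\coloneqq\limsup_{|t|\to\infty}\frac{F_+(t)}{|t|^p},\quad
\rho_\infty\coloneqq(2C_\#\overline\eta_\infty)^{-1/\kappa}.
\]

The main result of \cite{BS} (Theorem 1.1 there, and Theorem 1.8 in setting (II)) bounds $\rho_*$ from above by a variational quantity $\rho_F$ and by $(2C_\#\underline\eta_0)^{-1/\kappa}$. It also shows that minimising sequences for $m(\rho)$ are compact up to translations when
\begin{equation}\label{eq:BSrange}
\rho_*<\rho<\rho_\infty,
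\end{equation}
assuming (f1) (in a stronger form if $N=2s$), $F(t)=o(t^2)$ as $t\to0$, and $\overline\eta_\infty<+\infty$. Two questions remain. Which masses carry a minimiser? Is an upper bound on $\rho$ needed for solutions to exist?

To answer the first, for $b\ge0$ let $\Lambda(b)\in[0,+\infty]$ be the least constant such that
\begin{equation}\label{eq:GNF}
\int_{\R^N}F(u)\dx\le\Lambda(b)[u]^2|u|_2^{2\kappa}+b|u|_2^2\qquad\text{for all }u\in X\setminus\{0\},
\end{equation}
and let $\Lambda(\infty)\coloneqq\inf_{b\ge0}\Lambda(b)$.

\begin{Th}\label{t:global}
Assume (f0) and one of (f1), (f1$'$).
\begin{enumerate}
\item $\rho_*=(2\Lambda(0))^{-1/\kappa}$ and $\rho^*=(2\Lambda(\infty))^{-1/\kappa}\ge\rho_\infty$.
\item If $\rho_*<\rho<\rho^*$, then $-\infty<m(\rho)<0$, and every minimising sequence for $m(\rho)$ converges in $X$ to a minimiser, up to a subsequence and translations in $Z$.
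\item If $\rho\notin[\rho_*,\rho^*]$, then $J|_{\cD(\rho)}$ has no nontrivial minimiser. For every $\rho$, each nontrivial minimiser belongs to $\cS(\rho)$ and solves \eqref{eq:main} with some $\lambda>0$.
\item If $0<\rho_*<\rho^*$ and $2C_\#\overline\eta_0\rho_*^\kappa<1$, then $J|_{\cD(\rho_*)}$ has a nontrivial minimiser.
\item Let $0<\overline\eta_\infty<+\infty$. If, for some $b\ge0$, we have $F(t)\le\overline\eta_\infty|t|^p+bt^2$ for large $|t|$ and $m(\rho_\infty)<-b\rho_\infty$, then the conclusion of (2) holds for $\rho=\rho_\infty$.
\end{enumerate}
\end{Th}

\begin{Rem}
(a) The masses with a nontrivial minimiser therefore form an interval with endpoints $\rho_*$ and $\rho^*$. Every interval with endpoints $0<\rho_1<\rho_2<+\infty$ occurs, whether open, closed or half-open (Proposition \ref{p:intervals}).

(b) The number $\rho_F$ of \cite{BS} is the infimum of $\bigl([u]^2|u|_2^{2\kappa}/(2\Phi(u))\bigr)^{1/\kappa}$ over $\{\Phi>0\}$, so the bound $\rho_*\le\rho_F$ is always an equality. In contrast, $\rho^*/\rho_\infty$ can be arbitrarily large under the hypotheses of \cite{BS} (Proposition \ref{p:gap}).

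(c) Under (f1), condition (f0) is only a normalisation. Indeed, $\ell\coloneqq\limsup_{t\to0}F(t)/t^2$ is finite, and replacing $F$ with $F-\ell t^2$ shifts $\lambda$ and $J|_{\cS(\rho)}$ by constants. Condition (f1$'$) admits the critical $\mu$, as well as $f(t)=t\log t^2$ and $f(t)=|t|^{r_1-2}t-|t|^{r_2-2}t$ with arbitrary $2<r_1<r_2$.
\end{Rem}

We turn to the second question. In setting (I) with $N\ne K+1$, let $Y\subset X$ be the subspace of $\cO(K)\times\cO(N-K)$-invariant functions. Let $\Gamma_k$ be the set of odd continuous maps $\mathbb{S}^{k-1}\to Y\setminus\{0\}$, and define the higher Gagliardo--Nirenberg constants
\[
C_k\coloneqq\sup_{\gamma\in\Gamma_k}\ \min_{u\in\gamma(\mathbb{S}^{k-1})}\frac{|u|_p^p}{[u]^2|u|_2^{2\kappa}}\in(0,C_\#].
\]

\begin{Th}\label{t:all}
In setting (I), let $N\ne K+1$. Assume that (f1) holds, $f$ is odd, and $f(t)=o(t)$ as $t\to0$.
\begin{enumerate}
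\item Suppose that $\overline\eta_0=+\infty$ and $\liminf_{t\to0}F(t)/|t|^p>-\infty$; both hold if $\underline\eta_0=+\infty$. Then, for \emph{every} $\rho>0$, problem \eqref{eq:main}--\eqref{eq:mass} has infinitely many solutions $(\lambda_n,u_n)\in(0,+\infty)\times Y$, with $J(u_n)\le0$, $[u_n]\to0$ and $\lambda_n\to0$. If $\mu=0$, this is true without (f1).
\item We have $C_k\to0$ as $k\to\infty$. Suppose that $|f(t)|\lesssim1+|t|^{q-1}$ for some $q\in(p,2^*)$. Then, for every $k\ge1$ and almost every $\rho$ such that
\begin{equation}\label{eq:krange}
2C_k\overline\eta_\infty\rho^\kappa<1<2C_k\underline\eta_0\rho^\kappa,
\end{equation}
problem \eqref{eq:main}--\eqref{eq:mass} has a solution with $\lambda>0$ and $J(u)<0$.
\end{enumerate}
\end{Th}

\begin{Rem}
(a) Consider $f(t)=|t|^{r-2}t+|t|^{q-2}t$ with $2<r<p\le q\le2^*$, $q$ finite. The range \eqref{eq:BSrange} is bounded if $q=p$ and empty if $q>p$, whereas part (1) gives infinitely many solutions for every mass.

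(b) If $N=K$, then $C_1=C_\#$, and the explicit interval of masses found in \cite{BS} is the case $k=1$ of \eqref{eq:krange}. Whenever that interval is nonempty, all the intervals \eqref{eq:krange} are nonempty, and their union is unbounded.

(c) Existence for every $\rho>\rho_*$ is false if one only assumes $\underline\eta_0>0$ (Remark \ref{r:power}). We do not know whether Theorem \ref{t:all} holds when $N=K+1$ and $\mu\ne0$, or whether the null set in part (2) can be removed. When $\mu=0$ one may take $K=N$, so every $N\ge2$ is covered.
\end{Rem}

In \cite[Theorem 1.4]{BS}, further solutions are found for $\rho$ in an unspecified interval $(\overline\rho_*,\rho_*]$, by minimising $J$ over $\{u\in\cD(\rho):[u]^2>\gamma_*\}$ for a suitable $\gamma_*>0$. More generally, we call $u\ne0$ a \emph{shell minimiser} in $\cD(\rho)$ if it minimises $J$ over $\{v\in\cD(\rho):[v]^2\in I\}$ for some open interval $I\ni[u]^2$. For $a\ge0$ define
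\[
\psi(a)\coloneqq\sup\{\Phi(v):v\in\cD(1),\ [v]^2\le a\},\qquad e_\rho(a)\coloneqq\frac{a}{2\rho^\kappa}-\psi(a).
\]
Let $\rho_\flat\coloneqq(2\operatorname{Lip}\psi)^{-1/\kappa}$, where $\operatorname{Lip}\psi\in[0,+\infty]$ is the Lipschitz constant of $\psi$.

\begin{Th}\label{t:local}
Assume (f0), (f1) and $\rho^*>0$, and let $\rho>0$.
\begin{enumerate}
\item There is a shell minimiser (respectively, a nontrivial global minimiser) in $\cD(\rho)$ if and only if $e_\rho$ has a local (respectively, global) minimum at some $a>0$. Every shell minimiser belongs to $\cS(\rho)$ and solves \eqref{eq:main} with some $\lambda>0$.
\item We have $\rho_\flat\le\rho_*$. If $\rho<\rho_\flat$, there is no shell minimiser. If $\rho_\flat<\rho<\rho^*$, there is $\gamma_*>0$ such that every minimising sequence for $J$ on $\{u\in\cD(\rho):[u]^2>\gamma_*\}$ converges in $X$ to a minimiser in this set, up to a subsequence and translations in $Z$.
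\end{enumerate}
\end{Th}

In particular, $\rho_\flat\le\overline\rho_*<\rho_*$ under the hypotheses of \cite[Theorem 1.4]{BS}. Part (1) also gives a necessary and sufficient condition at the endpoints in Theorem \ref{t:global}. For odd $f$ satisfying (f1), the correspondence in \cite[Section 6]{BS} carries Theorems \ref{t:global} and \ref{t:local} over to the curl-curl problem for $N\ge3$, and Theorem \ref{t:all} for $N\ge4$.

Let us describe the closest earlier work, most of which concerns $s=1$ and $\mu=0$. Global minimisers are studied in \cite{Lions,Shibata,JLglobal,Schino} and local ones in \cite{JLlocal}. Nonlinearities of logarithmic type are treated in \cite{MS} and, for $0<s<1$, in \cite{GS}. For the critical Hardy constant with a power nonlinearity, see \cite{MNN}. Theorem \ref{t:global} (4) adapts an argument of \cite{BS}. Part (5) extends a result of Cingolani, Gallo, Ikoma and Tanaka \cite{CGIT}, who also showed that a finite negative infimum need not be attained at $\rho_\infty$. The elementary dilation identity behind part (1) is used in \cite{JLglobal,BS}. Reductions to one real variable through the least action level, viewed as a function of $\lambda$, appear in \cite{DST,CGT,MZ}. In particular, \cite{CGT} obtains solutions from local extrema of the reduced function, including mountain-pass solutions, which we do not discuss. Our function $\psi$ depends on the kinetic energy instead.

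Infinitely many solutions for every mass were found in \cite{HT,JLnonradial} when $f$ is mass-subcritical both at the origin and at infinity. For the combined nonlinearities above, the results of \cite{Soave,AJM} require an upper bound on the mass. Arbitrary masses have recently been reached on balls and in other compact settings \cite{SoaveBall,GW}. To our knowledge, Theorem \ref{t:all} (1) is new even for $s=1$ and $\mu=0$. It is a constrained counterpart of the versions of Clark's theorem in \cite{Kajikiya,LW}, with spreading at fixed mass in place of convergence to $0$. Building the dilations into the deformation follows the ideas of \cite{Jeanjean,HT}, and the truncation for $\mu=0$ follows \cite{Wang}. Part (2) uses Struwe's monotonicity trick \cite{Struwe}.

Section \ref{s:prel} collects preliminary facts. Section \ref{s:GN} deals with \eqref{eq:GNF} and derives from it a semicontinuity property of $\Phi$. Theorems \ref{t:global} and \ref{t:local} are proved in Section \ref{s:min}, and Theorem \ref{t:all} in Section \ref{s:all}. Section \ref{s:ex} contains the examples.

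\subsection*{Notations}
We write $|\cdot|_r$ for the norm of $L^r(\R^N)$, $F_\pm\coloneqq\max\{\pm F,0\}$, and $\lesssim$ for an inequality up to a positive constant. We agree that $1/0=+\infty$ and $1/\infty=0$. Integrals without a domain are over $\R^N$. For $t,\theta>0$ we set $t\star u\coloneqq t^{N/2}u(t\,\cdot)$ and $u_\theta\coloneqq u(\theta^{-1/N}\cdot)$. The parameter $\beta$ is always tied to the mass by $\beta=1/(2\rho^\kappa)$.

\section{Preliminaries}\label{s:prel}

\begin{Lem}\label{l:emb}
$X^\mu\hookrightarrow H^\sigma(\R^N)$ for every $\sigma\in(0,s)$. If $\mu$ is not critical, then $|\D^su|_2\lesssim[u]$.
\end{Lem}
\begin{proof}
For noncritical $\mu$, both claims follow from Hardy's inequality $H_{K,s}\int u^2|y|^{-2s}\le|\D^su|_2^2$, see \cite[Lemma 2.1]{BS}. Let $\mu$ be critical. For $v\in\cC_c^\infty(\R^K)$ put $h(v)\coloneqq\int_{\R^K}|\D^sv|^2-H_{K,s}v^2|y|^{-2s}\,\mathrm{d}y$. Frank \cite[Theorem 1.2]{Frank} proved that $|\D^\sigma v|_2^2\lesssim h(v)^{\sigma/s}|v|_2^{2(1-\sigma/s)}$ when $0<\sigma<s<K/2$. Write $\xi=(\xi',\xi'')\in\R^K\times\R^{N-K}$. For $u\in\cC_c^\infty(\{y\ne0\})$, Plancherel's theorem gives
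\begin{align*}
\|u\|^2&=\int\bigl(|\xi|^{2s}-|\xi'|^{2s}+1\bigr)|\widehat u|^2\,\mathrm{d}\xi+\int_{\R^{N-K}}h(u(\cdot,z))\,\mathrm{d}z\\
&\gtrsim\int\bigl(|\xi|^{2s}-|\xi'|^{2s}+1+|\xi'|^{2\sigma}\bigr)|\widehat u|^2\,\mathrm{d}\xi.
\end{align*}
The last weight is $\gtrsim1+|\xi|^{2\sigma}$, both where $|\xi'|\ge|\xi|/2$ and where $|\xi'|<|\xi|/2$.
\end{proof}

Applying the Sobolev embeddings to $t\star u$ and optimising in $t$, we obtain
\begin{equation}\label{eq:GN}
|u|_r^r\lesssim[u]^{(r-2)/\kappa}|u|_2^{r-(r-2)/\kappa},\qquad2<r<2^*.
\end{equation}
In particular, $[u]>0$ if $u\ne0$. For noncritical $\mu$ and $N>2s$, \eqref{eq:GN} also holds with $r=2^*$. For $N<2s$ we have $|u|_\infty\lesssim[u]^{1/\kappa}|u|_2^{1-1/\kappa}$. For $N=2s$, Ozawa \cite{Ozawa} proved that
\begin{equation}\label{eq:Oz}
|u|_r\le C\sqrt r\,|u|_2^{2/r}|\D^su|_2^{1-2/r}\qquad\text{for all }r\ge2,
\end{equation}
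with $C$ independent of $r$. Expanding the exponential, we see that for every $\alpha>0$
\begin{equation}\label{eq:exp}
\int(e^{\alpha u^2}-1)\dx\lesssim|u|_2^2\qquad\text{if $[u]$ is small enough.}
\end{equation}
This integral is finite for every $u\in H^s(\R^N)$, because $u$ is the sum of a test function and a function of small norm.

Next comes a simple form of the profile decomposition, cf.\ \cite{Lions,Gerard}.

\begin{Lem}\label{l:prof}
Let $(u_n)_n\subset X$ be bounded. Along a subsequence, there exist an at most countable, possibly empty, set $\cJ$, \emph{profiles} $u^j\in X\setminus\{0\}$ and points $z_n^j\in Z$, $j\in\cJ$, such that:
\begin{itemize}
\item[(i)] $u_n(\cdot+z_n^j)\to u^j$ weakly in $X$ and a.e., and $|z_n^i-z_n^j|\to\infty$ for $i\ne j$;
\item[(ii)] for every $\eps>0$ there are a finite set $\cJ_0\subset\cJ$ and $R>0$ such that
\[
\limsup_n\int_{\R^N\setminus\bigcup_{j\in\cJ_0}B_R(z_n^j)}|u_n|^p\dx\le\eps;
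\]
\item[(iii)] $\sum_j[u^j]^2\le\liminf_n[u_n]^2$ and $\sum_j|u^j|_2^2\le\liminf_n|u_n|_2^2$.
\end{itemize}
Moreover, in setting (I) with $N\ne K+1$, the embedding $Y\hookrightarrow L^r(\R^N)$ is compact for $2<r<2^*$.
\end{Lem}
\begin{proof}
Let $\Pi$ range over the unit cubes of the integer lattice. For $\sigma<s$ close to $s$, the embedding $H^\sigma(\Pi)\hookrightarrow L^p(\Pi)$ is compact, and Lemma \ref{l:emb} gives $\sum_\Pi|u_n|_{L^p(\Pi)}^2\lesssim1$. Choose successively cubes $\Pi_n^1,\Pi_n^2,\dots$, each maximising $|u_n|_{L^p(\Pi)}$ among those not yet chosen. Then $|u_n|_{L^p(\Pi_n^l)}^2\lesssim1/l$, whence
\begin{equation}\label{eq:tail}
\int_{\R^N\setminus\bigcup_{i\le l}\Pi_n^i}|u_n|^p\dx\lesssim l^{-(p-2)/2}.
\end{equation}
Along a diagonal subsequence, $|u_n|_{L^p(\Pi_n^i)}$ converges for every $i$. We discard the indices for which the limit is $0$. For each remaining $i$, the distance from $\Pi_n^i$ to $Z$ is bounded in $n$. This is trivial in setting (II). In setting (I), the number of pairwise disjoint images of a cube under $\cG$ tends to infinity with its distance from $Z$, and $u_n$ has the same $L^p$ norm on all of them.

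Choose $z_n^i\in Z$ at bounded distance from $\Pi_n^i$. Along a further subsequence, each $|z_n^i-z_n^j|$ is either bounded or divergent. Boundedness is an equivalence relation, and we let $\cJ$ contain one index from each class. A last extraction gives (i), with $u^j\ne0$ by compactness in $L^p_{\rm loc}$. Property (ii) follows from \eqref{eq:tail}.

If $v\in X$, $z_n\in Z$ and $|z_n|\to\infty$, then $v(\cdot+z_n)$ is bounded in $X$ and tends weakly to $0$ in $L^2$, hence in $X$. Therefore, for finite $\cJ_0$,
\[
0\le\Bigl[u_n-\sum_{j\in\cJ_0}u^j(\cdot-z_n^j)\Bigr]^2=[u_n]^2-\sum_{j\in\cJ_0}[u^j]^2+o(1).
\]
The same holds for $|\cdot|_2$, which proves (iii).

In $Y$ the argument applies with $\cO(K)\times\cO(N-K)$ and $\{0\}$ in place of $\cG$ and $Z$. Then (ii) and local compactness give convergence in $L^p$, and interpolation gives it in $L^r$.
\end{proof}

\subsection{Dilations}
We have $|u_\theta|_2^2=\theta|u|_2^2$, $\Phi(u_\theta)=\theta\Phi(u)$ and $[u_\theta]^2=\theta^{1-\kappa}[u]^2$. Hence the functionals
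\[
A(u)\coloneqq[u]^2|u|_2^{2\kappa-2},\qquad E_\beta(u)\coloneqq\beta A(u)-\frac{\Phi(u)}{|u|_2^2},\qquad u\ne0,
\]
are dilation invariant. The map $\cP_\rho u\coloneqq u_{\rho/|u|_2^2}$ is odd and continuous from $X\setminus\{0\}$ to $\cS(\rho)$, and
\begin{equation}\label{eq:proj}
J(\cP_\rho u)=\rho E_\beta(u),\qquad[\cP_\rho u]^2=\rho^{1-\kappa}A(u).
\end{equation}
Whenever $\Phi$ has derivative $\int f(u)\varphi$ at $u$ in the direction $\varphi$, we have
\begin{equation}\label{eq:dE}
|u|_2^2\,E_\beta'(u)\varphi=2\beta|u|_2^{2\kappa}\langle u,\varphi\rangle+\lambda(u)\int u\varphi\dx-\int f(u)\varphi\dx,
\end{equation}
where
\begin{equation}\label{eq:lambda}
\lambda(u)\coloneqq2\kappa\beta A(u)-2E_\beta(u).
\end{equation}
Note that $2\beta|u|_2^{2\kappa}=1$ on $\cS(\rho)$, and that $\lambda(u)>0$ if $E_\beta(u)\le0$.

\begin{Lem}\label{l:EL}
Assume (f0) and one of (f1), (f1$'$). Let $u\in\cS(\rho)$ satisfy $J(u)<+\infty$ and $J(u)\le J(v)$ for all $v\in\cS(\rho)$ with $[v]$ close to $[u]$. Then $(\lambda(u),u)$ solves \eqref{eq:main}.
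\end{Lem}
\begin{proof}
Let $\varphi\in X$; under (f1$'$) we take it bounded and compactly supported. By \eqref{eq:proj}, $\eps\mapsto E_\beta(u+\eps\varphi)$ has a local minimum at $0$. We claim that $\Phi(u+\eps\varphi)$ can be differentiated under the integral sign. This is clear under (f1), and when $N<2s$ because $u$ is then bounded. Otherwise, the function $g(\tau)\coloneqq1+|t|^q+F_-(t+\tau)$ satisfies $|g'(\tau)|\le|f(t+\tau)|\lesssim g(\tau)$ for a.e.\ $|\tau|\le1$, uniformly in $t$. Gronwall's lemma yields
\[
\sup_{|\tau|\le1}|f(u+\tau)|\lesssim1+|u|^q+F_-(u)\in L^1_{\rm loc}(\R^N),
\]
and the claim follows. Now \eqref{eq:dE} gives the equation for test functions in $X$. In setting (I), no term changes when $\varphi\in X^\mu$ is replaced with its average over $\cG$, so the equation holds for test functions in $X^\mu$.
\end{proof}

\section{A Gagliardo--Nirenberg-type inequality for $F$}\label{s:GN}

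In this section and the next we assume (f0) and one of (f1), (f1$'$).

\begin{Prop}\label{p:GN}
For $b\ge0$ and $\rho>0$, we have $m(\rho)\ge-b\rho$ if and only if $2\Lambda(b)\rho^\kappa\le1$. Consequently, Theorem \ref{t:global} (1) holds, $m(\rho)<0$ if and only if $\rho>\rho_*$, and $J|_{\cD(\rho)}$ is coercive for $\rho<\rho^*$.
\end{Prop}
\begin{proof}
If $m(\rho)$ is finite, then $J(\cP_\rho u)\ge m(\rho)$ and \eqref{eq:proj} give
\begin{equation}\label{eq:key}
\Phi(u)\le\frac{[u]^2|u|_2^{2\kappa}}{2\rho^\kappa}-\frac{m(\rho)}{\rho}|u|_2^2\qquad\text{for all }u\in X.
\end{equation}
Conversely, if $\Lambda(b)$ is finite, then \eqref{eq:GNF} gives
\begin{equation}\label{eq:coer}
J(u)\ge\bigl(\tfrac12-\Lambda(b)\rho^\kappa\bigr)[u]^2-b\rho\qquad\text{for all }u\in\cD(\rho).
\end{equation}
These prove all the claims except $\rho^*\ge\rho_\infty$. If $\eta>\overline\eta_\infty$, then $F(t)\le\eta|t|^p+bt^2$ for some $b$. Hence $\Lambda(\infty)\le C_\#\overline\eta_\infty$.
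\end{proof}

The next lemma replaces the Brezis--Lieb lemma. When $f$ has critical growth, it is \eqref{eq:key} that excludes a gain of energy by concentration.

\begin{Lem}\label{l:usc}
Suppose that $\rho^*>0$. In the situation of Lemma \ref{l:prof}, $\sum_j\int F_+(u^j)\dx$ is finite and
\[
\limsup_n\Phi(u_n)\le\sum_{j\in\cJ}\Phi(u^j).
\]
\end{Lem}
\begin{proof}
The first claim follows from $\sum_j\|u^j\|^2<+\infty$, the growth of $F_+$, the Sobolev embeddings and \eqref{eq:exp}.

We begin with a continuous function $G$ that is bounded above and satisfies $G(0)=0$ and $\limsup_{t\to0}G(t)/t^2\le0$. Then $G_+(t)\lesssim t^2$, and $G(t)\le\eps t^2+C_\eps|t|^p$ for every $\eps>0$. Apply Fatou's lemma on the balls $B_R(z_n^j)$ and Lemma \ref{l:prof} (ii) outside them. For all sufficiently large $R$ and finite $\cJ_0$, we get
\[
\limsup_n\int G(u_n)\dx\le\sum_{j\in\cJ_0}\int_{B_R(0)}G(u^j)\dx+C\eps.
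\]
Exhausting $\R^N$ and $\cJ$, and then letting $\eps\to0$, we obtain
\begin{equation}\label{eq:G}
\limsup_n\int G(u_n)\dx\le\sum_{j\in\cJ}\int G(u^j)\dx.
\end{equation}

\noindent\textbf{Case 1:} (f1$'$) holds; this includes $N<2s$. The sequence $(u_n)_n$ is bounded in $L^\infty$ or in $L^r$ for some $r>q$. Thus $\sup_n\int(F(u_n)-L)_+\dx\to0$ as $L\to\infty$, and it suffices to use \eqref{eq:G} with $G=\min\{F,L\}$.

\noindent\textbf{Case 2:} (f1) holds and $N>2s$. The argument of Case 1 works once we know that $F_+(t)=o(|t|^{2^*})$ as $|t|\to\infty$. Suppose instead that $F(t_n)\ge c|t_n|^{2^*}$ with $c>0$ and $|t_n|\to\infty$. Take $\phi\in X\cap\cC_c^\infty(\{y\ne0\})$ with $0\le\phi\le1$ and $0<|\{0<\phi<1\}|\le\eps|\{\phi=1\}|$. By (f1),
\[
\Phi(t_n\phi)\ge(c-C\eps)\,|\{\phi=1\}|\,|t_n|^{2^*},
\]
with $C$ independent of $\eps$. But \eqref{eq:key}, for any $\rho<\rho^*$, gives $\Phi(t_n\phi)\lesssim|t_n|^p$. For small $\eps$ this is a contradiction.

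\noindent\textbf{Case 3:} (f1) holds and $N=2s$, so that $\kappa=1$ and $\mu\ge0$. Take $\chi\in\cC_c^\infty(\R;[0,1])$ equal to $1$ near $0$, and put $T_L(t)\coloneqq t(1-\chi(t/L))$. The map $v\mapsto v\chi(v)$ is continuous at $0$ in $H^s(\R^N)$. For $N=1$ this holds because $t\chi(t)$ is Lipschitz. For $N\ge2$ we use $H^{N/2}\hookrightarrow W^{1,N}$ and the theorem of Brezis and Mironescu \cite{BM}: for $s\ge1$, composition with a smooth compactly supported function vanishing at $0$ is continuous from $H^s\cap W^{1,2s}$ to $H^s$.

Since $T_L(u_n)=LT_1(u_n/L)$ and $|T_L(t)|\le|t|$, it follows that $[T_L(u_n)]\lesssim L$ for large $L$, uniformly in $n$. Moreover, $|T_L(u_n)|_2^2\lesssim L^{-4}|u_n|_6^6\lesssim L^{-4}$. By \eqref{eq:key}, $\Phi(T_L(u_n))\le CL^{-2}$. The function $G_L\coloneqq F-F\circ T_L$ has compact support and equals $F$ near $0$, so \eqref{eq:G} gives
\[
\limsup_n\Phi(u_n)\le\sum_j\int G_L(u^j)\dx+CL^{-2}.
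\]
As $L\to\infty$, $G_L\to F$ pointwise and $|G_L(t)|\lesssim e^{\alpha t^2}-1$. Since $\sum_j\int(e^{\alpha(u^j)^2}-1)\dx$ is finite by \eqref{eq:exp}, dominated convergence concludes the proof.
\end{proof}

\section{Minimisers with a prescribed norm}\label{s:min}

\begin{Lem}\label{l:cpt}
Let $m(\rho)>-\infty$, and let $(u_n)_n\subset\cD(\rho)$ satisfy $J(u_n)\to m(\rho)$ and $[u_n]^2\to a\in(0,+\infty)$. Up to a subsequence and translations in $Z$, $u_n$ converges in $X$ to some $u\in\cS(\rho)$ with $J(u)=m(\rho)$.
\end{Lem}
\begin{proof}
Let $u^j$ be the profiles, $M_j\coloneqq|u^j|_2^2$ and $Q_j\coloneqq[u^j]^2>0$. By Lemma \ref{l:usc} and \eqref{eq:key},
\begin{equation}\label{eq:chain}
m(\rho)\ge\frac a2-\sum_j\Phi(u^j)\ge\frac12\Bigl(a-\sum_j(M_j/\rho)^\kappa Q_j\Bigr)+\frac{m(\rho)}{\rho}\sum_jM_j.
\end{equation}
The last term is at least $m(\rho)$, because $m(\rho)\le0$ and $\sum_jM_j\le\rho$. Hence
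\[
0<a\le\sum_j(M_j/\rho)^\kappa Q_j\le\sum_jQ_j\le a.
\]
So there is a profile, and every profile has mass $\rho$. There is therefore exactly one, say $u$, and $[u]^2=a$. Convergence of the norms makes the convergence strong, and \eqref{eq:chain} gives $J(u)\le m(\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:global}]
Part (1) is contained in Proposition \ref{p:GN}.

(2) By Proposition \ref{p:GN}, $m(\rho)$ is finite and negative, and minimising sequences are bounded. If $[u_n]\to0$ along a subsequence, there are no profiles, and Lemma \ref{l:usc} gives $m(\rho)\ge0$, which is false. Thus Lemma \ref{l:cpt} applies.

(3) If $\rho>\rho^*$, then $m(\rho)=-\infty$. If $\rho<\rho_*$, then $J>0$ on $\cD(\rho)\setminus\{0\}$ by \eqref{eq:coer} with $b=0$. A nontrivial minimiser $u$ lies in $\cS(\rho)$ by Lemma \ref{l:cpt}, applied to a constant sequence. It is a solution by Lemma \ref{l:EL}, and $\lambda(u)>0$ because $J(u)\le0$.

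(4) Let $\rho^*>\rho_n\downarrow\rho_*$, and let $u_n\in\cS(\rho_n)$ be the minimisers from (2). They are bounded, by coercivity on $\cD(\rho_1)$. Suppose that $[u_n]\to0$ along a subsequence. Then, for every $\tau>0$,
\[
\int_{\{|u_n|>\tau\}}F_+(u_n)\dx=o([u_n]^2).
\]
Indeed, if $N<2s$ the domain is eventually empty. If $N=2s$ and (f1) holds, we bound $F_+(t)$ for $|t|>\tau$ by a multiple of $\sum_{k\ge3}\alpha^kt^{2k}/k!$ and use \eqref{eq:Oz}. In the other cases we use \eqref{eq:GN} with $r=q$ or $r=2^*$. It follows that $\Phi(u_n)\le(C_\#\overline\eta_0\rho_*^\kappa+o(1))[u_n]^2$, which contradicts $J(u_n)<0$. So $\inf_n[u_n]>0$. By \eqref{eq:proj}, $\cP_{\rho_*}u_n$ is a minimising sequence for $m(\rho_*)=0$, and Lemma \ref{l:cpt} applies.

(5) Let $\rho=\rho_\infty$ and $J_\infty(u)\coloneqq\frac12[u]^2-\overline\eta_\infty|u|_p^p$, so that $\inf_{\cD(\rho)}J_\infty=0$. For suitable $C,L>0$,
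\begin{equation}\label{eq:end}
J(u)\ge J_\infty(u)-b\rho-C\int\min\{u^2,L^2\}\dx\qquad\text{on }\cD(\rho).
\end{equation}
Thus $m(\rho)$ is finite. As in (2), it is enough to show that a minimising sequence $(u_n)_n$ is bounded. If $[u_n]\to\infty$, write $u_n=t_n\star w_n$ with $[w_n]=1$ and $t_n\to\infty$. By \eqref{eq:end}, $J_\infty(w_n)=J_\infty(u_n)/[u_n]^2\to0$. Lemma \ref{l:cpt}, applied to $J_\infty$, shows that $w_n$ converges in $L^2$ up to a subsequence and translations. Hence
\[
\int\min\{u_n^2,L^2\}\dx=\int\min\{w_n^2,L^2t_n^{-N}\}\dx\to0,
\]
and \eqref{eq:end} gives $m(\rho)\ge-b\rho$, a contradiction.
\end{proof}

For the rest of this section we assume the hypotheses of Theorem \ref{t:local}; in particular, $\Phi$ is continuous. The map $v\mapsto v_\rho$ is a bijection from $\cD(1)$ onto $\cD(\rho)$, and
\begin{equation}\label{eq:unit}
J(v_\rho)=\rho\bigl(\beta[v]^2-\Phi(v)\bigr)\ge\rho\,e_\rho([v]^2).
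\end{equation}

\begin{Lem}\label{l:psi}
\begin{itemize}
\item[(i)] Let $(v^j)_j\subset X$ be an at most countable family, with at most one member if $Z=\{0\}$. If $\sum_j|v^j|_2^2\le1$ and $\sum_j[v^j]^2\le a$, then $\sum_j\Phi(v^j)\le\psi(a)$.
\item[(ii)] The function $\psi$ is finite, nondecreasing and right-continuous, and $\psi(0)=0$.
\item[(iii)] $\psi(a)=\sup\{\Phi(v):v\in\cD(1),\ [v]^2=a\}$.
\end{itemize}
\end{Lem}
\begin{proof}
(i) We may assume that $a>0$ and that the family is finite. By continuity of $\Phi$, we may assume that both inequalities are strict and then, using radial cut-offs, that the $v^j$ have compact support. Translate them far apart along $Z$ and add them. The mass and $\Phi$ are additive, and the cross terms in $[\cdot]^2$ tend to $0$.

(ii) Finiteness follows from \eqref{eq:key}. For right-continuity, let $a_n\downarrow a$ and apply Lemmas \ref{l:prof} and \ref{l:usc} and part (i) to almost maximisers for $\psi(a_n)$. The rest is clear.

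(iii) It is enough to consider $v$ with $|v|_2<1$ and $[v]^2<a$. Fix $0\ne\phi\in X\cap\cC_c^\infty(\{y\ne0\})$. The functions $\omega_n\coloneqq\phi\sin(n|x|)$ have no subsequence converging in $L^2$, so $[\omega_n]\to\infty$ by Rellich's theorem. Choose $c_n>0$ with $[v+c_n\omega_n]^2=a$. Then $c_n\to0$, so $v+c_n\omega_n\in\cD(1)$ for large $n$, and $\Phi(v+c_n\omega_n)\to\Phi(v)$ by dominated convergence.
\end{proof}

\begin{Lem}\label{l:loc}
Let $a>0$ be a local minimum point of $e_\rho$. Let $(v_n)_n\subset\cD(1)$ satisfy $[v_n]^2\to a$ and $\Phi(v_n)\to\psi(a)$. Up to a subsequence and translations in $Z$, $v_n\to v\in\cS(1)$ in $X$. Moreover, $v_\rho$ is a shell minimiser and solves \eqref{eq:main} with $\lambda=2\psi(a)-2(1-\kappa)\beta a>0$.
\end{Lem}
\begin{proof}
For $a'<a$ close to $a$ we have $\psi(a')\le\psi(a)-\beta(a-a')$. By monotonicity,
\begin{equation}\label{eq:strict}
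0\le\psi(a')<\psi(a)\qquad\text{for all }a'\in[0,a).
\end{equation}
Let $v^j$ be the profiles, $M_j\coloneqq|v^j|_2^2$ and $Q_j\coloneqq[v^j]^2$. Lemmas \ref{l:usc} and \ref{l:psi} give $\psi(a)\le\sum_j\Phi(v^j)\le\psi(\sum_jQ_j)$. Therefore $\sum_jQ_j=a$ and $\sum_j\Phi(v^j)=\psi(a)$. We claim that there is a single profile, that it has mass $1$, and that $\psi(a)>(1-\kappa)\beta a$.

\noindent\textbf{Case 1:} $\kappa\ge1$. Testing $\psi$ with $\cP_1v^j$, we get $\Phi(v^j)\le M_j\psi(M_j^{\kappa-1}Q_j)\le M_j\psi(Q_j)$. So $\psi(a)\le\sum_jM_j\psi(Q_j)$. By \eqref{eq:strict}, every $Q_j$ equals $a$ and $\sum_jM_j=1$. The claim follows, since $\psi(a)>0$.

\noindent\textbf{Case 2:} $\kappa<1$. Let the numbers $\theta_j$ be close to $1$, with all but finitely many equal to $1$ and $\sum_j\theta_jM_j\le1$. Lemma \ref{l:psi} (i), applied to the dilated profiles, gives
\[
g(\theta)\coloneqq\sum_j\bigl(\beta\theta_j^{1-\kappa}Q_j-\theta_j\Phi(v^j)\bigr)\ge e_\rho\Bigl(\sum_j\theta_j^{1-\kappa}Q_j\Bigr)\ge e_\rho(a)=g(1,1,\dots).
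\]
Since $g$ is strictly concave, $(1,1,\dots)$ is not the midpoint of a segment of admissible $\theta$. If there were two profiles, $\theta_1=1+t/M_1$ and $\theta_2=1-t/M_2$ would define such a segment. So there is only one, and $M_1=1$ for the same reason. Strict concavity and $g(\theta)\ge g(1)$ for $\theta<1$ close to $1$ give $g'(1)<0$, which completes the claim.

The norms now converge, so the translated sequence converges strongly to the profile $v$, and $\Phi(v)=\psi(a)$. By \eqref{eq:unit}, $v_\rho$ is a shell minimiser. Lemma \ref{l:EL} and \eqref{eq:lambda} give the rest.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:local}]
(1) If $e_\rho$ has a local minimum at $a>0$, then Lemmas \ref{l:psi} (iii) and \ref{l:loc} provide a shell minimiser. By \eqref{eq:unit}, it is a global minimiser if the minimum is global. Conversely, let $v_\rho$ be a shell minimiser and $a\coloneqq[v]^2$. Lemma \ref{l:psi} (iii) gives $e_\rho(a')\ge\beta a-\Phi(v)\ge e_\rho(a)$ for $a'$ near $a$, and for all $a'$ if $v_\rho$ is a global minimiser. Taking $a'=a$ shows that $\Phi(v)=\psi(a)$, and Lemma \ref{l:loc} applies to the constant sequence.

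(2) By dilation invariance, $\Lambda(0)\le\sup_{a>0}\psi(a)/a\le\operatorname{Lip}\psi$, so $\rho_\flat\le\rho_*$. If $\rho<\rho_\flat$, then $e_\rho$ is strictly increasing, and we use (1).

Let $\rho_\flat<\rho<\rho^*$. There are $a_1<a_2$ with $e_\rho(a_2)<e_\rho(a_1)$, and we may take $a_1>0$ by right-continuity. The function $e_\rho$ is lower semicontinuous. It tends to $+\infty$ at infinity, because $\psi(a)\le\Lambda(b)a+b$ with $\Lambda(b)<\beta$ for large $b$. So $e_0\coloneqq\min_{[a_1,+\infty)}e_\rho$ exists and is smaller than $e_\rho(a_1)$. Put $\gamma_*\coloneqq\rho^{1-\kappa}a_1$. By Lemma \ref{l:psi} (iii), the infimum of $J$ on $\{u\in\cD(\rho):[u]^2>\gamma_*\}$ is $\rho e_0$. If $(v_n)_\rho$ is a minimising sequence, then $e_\rho([v_n]^2)\to e_0$. Along a subsequence $[v_n]^2\to a$, with $e_\rho(a)=e_0$. Hence $a>a_1$ and $\Phi(v_n)\to\psi(a)$, and Lemma \ref{l:loc} concludes.
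\end{proof}

\section{Solutions with an arbitrary norm}\label{s:all}

In this section we assume the standing hypotheses of Theorem \ref{t:all} and regard $E=E_\beta$ as an even $\cC^1$ functional on $Y\setminus\{0\}$. If $u$ is a critical point, so is $\cP_\rho u$. By \eqref{eq:dE} and averaging over $\cO(K)\times\cO(N-K)$, the pair $(\lambda(u),\cP_\rho u)$ then solves \eqref{eq:main}--\eqref{eq:mass}. We therefore look for critical points with $E\le0$.

\begin{Lem}\label{l:PS}
There is $\delta_0>0$ with the following property. Let $u_n\in Y\cap\cS(1)$, $[u_n]^2\le\delta_0$ and $u_n\wto u$.
\begin{itemize}
\item[(i)] If $u=0$, which is the case if $[u_n]\to0$, then $\liminf_nE(u_n)\ge0$.
\item[(ii)] If $E(u_n)\le0$, $\inf_n[u_n]>0$ and $E'(u_n)\to0$, then $u_n\to u$ in $Y$.
\end{itemize}
If $|f(t)|\lesssim1+|t|^{q-1}$ with $q\in(p,2^*)$, then every $\delta_0>0$ has this property.
\end{Lem}
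\begin{proof}
Let $\bar f(t)\coloneqq\max_{|\tau|\le|t|}|f(\tau)|$ and $v_n\coloneqq u_n-u$. We first show that
\begin{equation}\label{eq:small}
\int\bar f(u_n)|v_n|\dx\le\beta[v_n]^2+o(1).
\end{equation}
For every $\eps>0$ we have, on the range of the functions $u_n$,
\[
\bar f(t)\le\eps|t|+C_\eps g(t)+C|t|^{2^*-1}.
\]
Here $C$ does not depend on $\eps$, and the last term is present only if $N>2s$. We take $g(t)=|t|^{p-1}$ if $N\ne2s$ and $g(t)=e^{2\alpha t^2}-1$ if $N=2s$. For small $\delta_0$, $g(u_n)$ is bounded in $L^{p/(p-1)}$ by \eqref{eq:GN} or \eqref{eq:exp}, while $v_n\to0$ in $L^p$ by Lemma \ref{l:prof}. If $N>2s$, then $|v_n|\wto0$ in $L^{2^*}$ and $[v_n]^2\le4\delta_0$, so
\[
\int|u_n|^{2^*-1}|v_n|\dx\lesssim\int|u|^{2^*-1}|v_n|\dx+|v_n|_{2^*}^{2^*}\lesssim o(1)+\delta_0^{(2^*-2)/2}[v_n]^2.
\]
This gives \eqref{eq:small} for small $\delta_0$. Under the subcritical bound we use $\bar f(t)\le\eps|t|+C_\eps|t|^{q-1}$ and $v_n\to0$ in $L^q$, and no smallness is needed. Since $|F(t)|\le\bar f(t)|t|$, the same estimates show that $\Phi(u_n)$ is bounded, and (i) follows from \eqref{eq:small}.

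In (ii), the numbers $\lambda(u_n)\ge2\kappa\beta[u_n]^2$ are bounded and bounded away from $0$. By \eqref{eq:dE} and \eqref{eq:small},
\[
o(1)=E'(u_n)v_n\ge\beta[v_n]^2+\lambda(u_n)|v_n|_2^2+o(1).\qedhere
\]
\end{proof}

\begin{Lem}\label{l:BU}
Let $\Sigma\subset Y$ be bounded and contain no sequence that converges weakly to $0$. For large $k$, there is no odd continuous map $\mathbb{S}^{k-1}\to\Sigma$.
\end{Lem}
\begin{proof}
Fix an orthonormal basis of $Y$. For some $l$, the projection onto the first $l$ vectors has no zero on $\Sigma$, since otherwise $\Sigma$ would contain a weakly null sequence. For $k>l$ the claim follows from the Borsuk--Ulam theorem.
\end{proof}

We deform $Y\setminus\{0\}$ using the norms
\[
\|h\|_u^2\coloneqq|u|_2^{2\kappa-2}[h]^2+|u|_2^{-2}|h|_2^2.
\]
They satisfy $\|h_\theta\|_{u_\theta}=\|h\|_u$ and coincide with $\|\cdot\|$ when $u\in\cS(1)$. Hence the dual norms satisfy $\|E'(u)\|_u=\|E'(\cP_1u)\|$. A partition of unity, followed by symmetrisation, gives an odd locally Lipschitz vector field $V$ on $\{E'\ne0\}$ with
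\[
\|V(u)\|_u\le1,\qquad E'(u)V(u)\ge\tfrac12\|E'(u)\|_u.
\]
Let $\zeta=\zeta(t,u)$ be the flow of $-V$, which is odd in $u$. Along it,
\begin{equation}\label{eq:flow}
\frac{\mathrm{d}}{\mathrm{d}t}E(\zeta)\le-\frac12\|E'(\zeta)\|_\zeta,\quad
\Bigl|\frac{\mathrm{d}}{\mathrm{d}t}\log|\zeta|_2^2\Bigr|\le2,\quad
\Bigl|\frac{\mathrm{d}}{\mathrm{d}t}A(\zeta)\Bigr|\le2\sqrt{A(\zeta)}+2|\kappa-1|A(\zeta).
\end{equation}
By the second bound, on bounded time intervals a trajectory is Lipschitz in $Y$ and stays away from $0$. So it can cease to exist in finite time only by converging to a critical point of $E$.

\begin{proof}[Proof of Theorem \ref{t:all} (1)]
Fix $\rho>0$ and $0<\delta\le\delta_0/2$. We claim that $E$ has a critical point in
\[
W\coloneqq\{u\in Y\setminus\{0\}:A(u)\le2\delta,\ E(u)\le0\}.
\]
Suppose not. By Lemma \ref{l:PS} (ii) and dilation invariance, for every $\eps>0$ there is $\nu(\eps)>0$ such that $\|E'(u)\|_u\ge\nu(\eps)$ whenever $u\in W$ and $A(u)\ge\eps$. By \eqref{eq:flow}, there is $L>0$ such that $|\frac{\mathrm{d}}{\mathrm{d}t}A(\zeta)|\le L$ while $\zeta\in W$. Put
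\[
d\coloneqq\frac{\nu(\delta)\delta}{4L},\qquad U\coloneqq\{u\in Y\setminus\{0\}:A(u)<\delta,\ E(u)<0\}.
\]

\noindent\textbf{Step 1:} every trajectory starting at $u\in U$ reaches $\{E\le-d\}$ while $A<2\delta$. If it ever reaches $A=2\delta$, it first spends a time at least $\delta/L$ in $W\cap\{A\ge\delta\}$. There $E$ decreases by at least $2d$, so the level $-d$ is reached earlier. Otherwise the trajectory stays in $W$ and exists for all $t\ge0$. Since $E(\zeta)\le E(u)<0$, Lemma \ref{l:PS} (i) gives $\eps>0$ such that $A(\zeta)\ge\eps$ for all $t$. Then $E(\zeta)$ decreases at a rate at least $\nu(\eps)/2$, and again it reaches $-d$.

Let $\tau(u)\ge0$ be the first time at which $E(\zeta(t,u))\le-d$. The function $\tau$ is even, and it is continuous because $E$ decreases strictly along the flow. Thus $u\mapsto\cP_1\zeta(\tau(u),u)$ is an odd continuous map from $U$ to
\[
\Sigma\coloneqq\{v\in Y\cap\cS(1):[v]^2\le2\delta,\ E(v)\le-d\}.
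\]
By Lemma \ref{l:PS} (i), Lemma \ref{l:BU} applies to $\Sigma$. Hence, for large $k$, there is no odd continuous map $\mathbb{S}^{k-1}\to U$.

\noindent\textbf{Step 2:} such a map exists for every $k$. Take $\phi_1,\dots,\phi_k\in Y\cap\cC_c^\infty(\{y\ne0\})$ with disjoint supports, $0\le\phi_i\le1$ and $|\{\phi_i=1\}|>0$. Take $t_n\downarrow0$ with $F(t_n)/t_n^p\to+\infty$, and set
\[
\gamma_n(\xi)\coloneqq\frac{t_n}{\max_i|\xi_i|}\sum_{i=1}^k\xi_i\phi_i,\qquad\xi\in\mathbb{S}^{k-1}.
\]
Each $u=\gamma_n(\xi)$ satisfies $|u|\le t_n$, with equality on one of the sets $\{\phi_i=1\}$. Recall that $F$ is even and $F(t)\ge-C|t|^p$ near $0$. So, for large $n$ and with constants $c,C>0$ independent of $n$ and $\xi$,
\[
A(u)\le Ct_n^{2\kappa},\qquad|u|_2^2E(u)=\beta[u]^2|u|_2^{2\kappa}-\Phi(u)\le Ct_n^p-cF(t_n).
\]
Thus $\gamma_n$ takes values in $U$ for large $n$. This contradiction proves the claim.

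Letting $\delta\to0$ and applying $\cP_\rho$, we obtain solutions $(\lambda_n,u_n)$ with $\lambda_n>0$, $J(u_n)\le0$ and $0<[u_n]\to0$. Infinitely many of them are distinct. By Lemma \ref{l:PS} (i), $E(u_n)\to0$, so $\lambda_n\to0$ by \eqref{eq:lambda}.

Finally, let $\mu=0$ and drop (f1). The function $\tilde f(t)\coloneqq f(\max\{-1,\min\{t,1\}\})$ satisfies all the hypotheses, and $|\tilde f(t)|\lesssim|t|$. The corresponding solutions satisfy
\[
u_n=(1+(-\Delta)^s)^{-1}\bigl((1-\lambda_n)u_n+\tilde f(u_n)\bigr).
\]
By the Mikhlin and Sobolev theorems, this resolvent is bounded from $L^{r_1}$ to $L^{r_2}$ if $1<r_1<\infty$, $r_1\le r_2\le\infty$ and $1/r_1-1/r_2<\kappa$. Finitely many iterations give $|u_n|_\infty\lesssim|u_n|_p$, which tends to $0$ by \eqref{eq:GN}. Hence $\tilde f(u_n)=f(u_n)$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:all} (2)]
The quotient defining $C_k$ is invariant under dilations and multiplication by constants. So we may restrict to maps with $[u]=|u|_2=1$ on their image. Lemma \ref{l:BU} applies to $\{u\in Y:[u]=|u|_2=1,\ |u|_p^p\ge\eps\}$ for each $\eps>0$, whence $C_k\to0$.

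Condition \eqref{eq:krange} reads $C_k\overline\eta_\infty<\beta<C_k\underline\eta_0$. On this interval define the nondecreasing function
\[
c(\beta)\coloneqq\inf_{\gamma\in\Gamma_k}\max_{\mathbb{S}^{k-1}}E_\beta\circ\gamma.
\]
For some $b$ we have $F(t)\le(\beta/C_k)|t|^p+bt^2$. The image of each $\gamma$ contains a point with $|u|_p^p\le C_k[u]^2|u|_2^{2\kappa}$, and there $E_\beta\ge-b$. So $c(\beta)>-\infty$. Next, choose $\eta\in(0,\underline\eta_0)$ and $\gamma\in\Gamma_k$ such that $\eta|u|_p^p>\beta[u]^2|u|_2^{2\kappa}$ on the image of $\gamma$. Since $F(t)\ge\eta|t|^p-C|t|^q$, we have $\max E_\beta\circ(t\gamma)<0$ for small $t>0$. So $c(\beta)<0$.

Almost every $\beta$ is a point of differentiability of $c$. Fix one, and put $L\coloneqq c'(\beta)+1$. For small $\eps>0$ there is $\gamma_\eps\in\Gamma_k$ with
\[
E_\beta+\eps A=E_{\beta+\eps}\le c(\beta)+L\eps\le c(\beta)/2\qquad\text{on its image.}
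\]
Hence $A\le L+1$ at the points of the image where $E_\beta\ge c(\beta)-\eps$.

Suppose that $E_\beta$ has no critical point in $W'\coloneqq\{A\le L+2,\ E_\beta\le c(\beta)/2\}$. By Lemma \ref{l:PS} with $\delta_0=L+2$, there is $\nu>0$ such that $\|E_\beta'(u)\|_u\ge\nu$ on $W'$. By \eqref{eq:flow}, trajectories starting in $W'\cap\{A\le L+1\}$ remain in $W'$ for a time $\tau_0>0$ independent of $\eps$. Take $\eps$ so small that $(L+1)\eps<\nu\tau_0/2$. Move each point of the image of $\gamma_\eps$ with $E_\beta>c(\beta)-\eps$ along the flow until it reaches that level, which takes a time less than $\tau_0$, and leave the other points fixed. This gives an element of $\Gamma_k$ on whose image $E_\beta\le c(\beta)-\eps$, a contradiction. So $E_\beta$ has a critical point with negative energy.
\end{proof}

\section{Examples and counterexamples}\label{s:ex}

\begin{Prop}\label{p:intervals}
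Let $I$ be any interval with endpoints $0<\rho_1<\rho_2<+\infty$. There is an odd $f$ satisfying (f0) and (f1$'$) such that $J|_{\cD(\rho)}$ has a nontrivial minimiser if and only if $\rho\in I$.
\end{Prop}
\begin{proof}
Let $\eta\coloneqq1/(2C_\#\rho_2^\kappa)$. For $c>0$ and $i,j\in\{0,1\}$, put
\[
F(t)\coloneqq\eta|t|^p+t^2h(t),\qquad h(t)\coloneqq\frac{c|t|^{2\kappa+i}}{1+|t|^{2\kappa+i+j}}.
\]
Then $\rho_\infty=\rho_2$. For $t\ne0$ we have $0<h(t)<c$ and $F(t)<(\eta+c)|t|^p$. Apply Lemma \ref{l:cpt} to $J_\infty(u)=\frac12[u]^2-\eta|u|_p^p$ and to an optimising sequence for $C_\#$ with $|w_n|_2^2=\rho_2$ and $[w_n]=1$. This gives $w\in\cS(\rho_2)$ with $J_\infty(w)=0$. For $\theta>1$ we have $J(t\star(\theta w))\le t^{2s}J_\infty(\theta w)\to-\infty$ as $t\to\infty$, so $\rho^*=\rho_2$. As a function of $c\ge0$, $\Lambda(0)$ is Lipschitz and unbounded, and it equals $C_\#\eta$ at $c=0$. So we can choose $c>0$ with $\rho_*=\rho_1$. By Theorem \ref{t:global}, only the endpoints remain to be examined.

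If $i=1$, then $\overline\eta_0=\eta$, and Theorem \ref{t:global} (4) gives a nontrivial minimiser at $\rho_1$. If $i=0$, testing \eqref{eq:GNF} with $tw$ and letting $t\to0$ shows that $\Lambda(0)=C_\#(\eta+c)$. Hence $J>0$ on $\cD(\rho_1)\setminus\{0\}$.

If $j=1$, then $h$ vanishes at infinity and $m(\rho_2)<0$, so Theorem \ref{t:global} (5) applies with a small $b$. If $j=0$, then $J>-c\rho_2$ on $\cD(\rho_2)$, while $J(t\star w)\to-c\rho_2$ as $t\to\infty$. So $m(\rho_2)$ is not attained; this is the mechanism found in \cite{CGIT}.
\end{proof}

\begin{Prop}\label{p:gap}
Let $s\ge1$, let $\mu$ be noncritical, and let $2<r<p$. For $k\ge1$ put
\[
F(t)\coloneqq|t|^r+G_k(t),\qquad G_k(t)\coloneqq\bigl(1-k\sin^2(\log|t|)\bigr)|t|^p.
\]
Then $\rho_*=0$ and $\rho_\infty=(2C_\#)^{-1/\kappa}$ for every $k$, whereas $\rho^*\to+\infty$ as $k\to\infty$.
\end{Prop}
\begin{proof}
Clearly $\overline\eta_\infty=1$. Testing \eqref{eq:GNF} with $t\phi$, where $0\ne\phi\in X$ and $t\to0$, gives $\Lambda(0)=+\infty$. Let $\Lambda_k$ be the constant $\Lambda(0)$ associated with $G_k$; it is finite and nonincreasing in $k$. Since $|t|^r\le\eps|t|^p+C_\eps t^2$, the constant $\Lambda(\infty)$ of $F$ is at most $\Lambda_k$. So it suffices to prove that $\Lambda_k\to0$.

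Suppose that $\Lambda_k>\delta>0$ for all $k$. The quotient $\int G_k(u)\dx/([u]^2|u|_2^{2\kappa})$ is invariant under dilations and under $u\mapsto e^\pi u$. Hence there are $u_k\in\cS(1)$ with $1\le[u_k]^2\le e^{2\pi\kappa}$ and $\int G_k(u_k)\dx\ge\delta$. Let $u^j$ be their profiles. Since $G_k\le G_l$ for $k\ge l$, Lemma \ref{l:usc} gives
\[
\delta\le\sum_j|u^j|_p^p-l\sum_j\int|u^j|^p\sin^2(\log|u^j|)\dx\qquad\text{for every }l.
\]
So there is a profile, and a.e.\ it takes values in the countable set $\{0\}\cup\{\pm e^{\pi n}:n\in\mathbb{Z}\}$. It belongs to $H^1(\R^N)$, so its gradient vanishes a.e.\ and it is $0$. This is a contradiction.
\end{proof}

\begin{Rem}\label{r:power}
In Theorem \ref{t:all} (1), the condition $\overline\eta_0=+\infty$ cannot be replaced with $\underline\eta_0>0$. Let $s=1$, $\mu=0$, $N=K\ge2$ and $f(t)=|t|^{p-2}t$. By \cite{Weinstein}, $\rho_*=\rho^*$ is the mass of the positive radial ground state $w$ of $-\Delta w+w=w^{p-1}$. The Nehari and Poho\v{z}aev identities show that every nontrivial solution $u\in X$ has $J(u)=0$ and $\lambda>0$. After the mass-preserving scaling we may take $\lambda=1$, and then the action of $u$ equals $|u|_2^2/2$. If $u$ has constant sign, then $u=\pm w$ by Kwong's uniqueness theorem \cite{Kwong}. Otherwise $u_+$ and $u_-$ both lie on the Nehari manifold, so the action of $u$ is at least twice that of $w$. Hence there is no solution in $X$ with $\rho_*<\rho<2\rho_*$.
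\end{Rem}

\end{document}
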